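# The law of the geodesic in last passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Last passage percolation with exponential weights is exactly solvable, but the known finite-size formulas describe passage times, or the optimal path at a single location. We determine the law of the whole geodesic. Its joint density with all the weights that it collects is a product of two explicit determinants, one for each side of the path. This holds in every rectangle and for all rates of the form $a_i+b_j$, and it gives the probability of each lattice path as an explicit rational function.

In a half-quadrant with an arbitrary boundary parameter, one of the two determinants becomes a Pfaffian. The same method gives the law of the initial segments of a semi-infinite geodesic, the law of the lowest longest increasing subsequence of a Poisson process, and the joint law of all passage times along a fixed up-right path. In the last case the weights on the path need not be exponential, which yields an exact finite-time formula for the slow bond model.

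## 1. Introduction

The purpose of this paper is to find the distribution of the geodesic in exponential last passage percolation, viewed as a random path. The weight of the geodesic has been understood since Johansson's work [12]. The path itself is harder to reach. The standard determinantal formulas describe passage times along down-right (space-like) curves, whereas a geodesic runs in the time-like direction. To our knowledge, no formula was available for the probability that a general lattice path is the geodesic.

We first recall what is known.

- **One-point laws.** The limiting law of the endpoint of a point-to-line geodesic was found in [19, 21]. Liu [15] computed the joint law of one location of the point-to-point geodesic and the passage times before and after it.
- **Multi-time laws.** Joint distributions of passage times at several time-like separated points are given in [13, 16] as multiple contour integrals of Fredholm determinants.
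- **Local statistics.** Martin, Sly and Zhang [17] described the limiting environment around a typical vertex of a long geodesic through TASEP with a second class particle.
- **Path probabilities.** With the aim of understanding these probabilities, Alberts and Cator [2] described the polyhedral cone of weights that make a given path optimal. McKeown and Nakajima [18] recently obtained asymptotic estimates for the corner path, the staircase and the most likely path.

Our solution has three ingredients.

- **Keeping the weights.** Once a path and its weights are fixed, its two sides are independent, and the path is optimal exactly when neither side offers a better excursion. This fact is elementary. We use it by leaving the weights unintegrated.
- **Release times and deadlines.** Each side becomes a growth process in which rows start at prescribed times and columns must be completed by prescribed times. We construct a determinant that is a martingale for this process and vanishes at the first missed deadline. The cancellation that handles blocked rows is the one behind Schütz's formula for TASEP [22].
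- **A boundary move.** In a half-quadrant the growth process has one additional move, at the diagonal. A bilinear form adapted to this move produces a Pfaffian martingale.

All results below are exact identities at finite size. We do not carry out their asymptotic analysis.

### 1.1 The geodesic in a rectangle

Fix $m,n\geqslant2$ and put $N=m+n-2$. Let $w_{ij}$, $1\leqslant i\leqslant m$, $1\leqslant j\leqslant n$, be independent exponential variables with rates $r(i,j)=a_i+b_j>0$. Let $G(v)$ be the maximal total weight of an up-right path from $(1,1)$ to $v$. The *geodesic* $\Gamma=(\Gamma_1,\dots,\Gamma_{N+1})$ is the almost surely unique maximizing path to $(m,n)$. We write
$$\mathbb P\big(\Gamma=\gamma,\ G(\Gamma_e)\in dh_e\text{ for }1\leqslant e\leqslant N+1\big)=\varrho(\gamma,h)\,dh,\qquad 0<h_1<\dots<h_{N+1}.$$
Step $e$ of a path $\gamma$ goes from $\gamma_e$ to $\gamma_{e+1}$. The sets of horizontal and vertical steps are $\mathsf H$ and $\mathsf V$, and $\gamma^{\mathsf T}$ is the path with these sets exchanged.

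We state the result here for i.i.d. weights. Given two steps $e,f$, let $s=|h_e-h_f|$. Let $p$ be the number of steps other than $f$ that lie weakly between $e$ and $f$ and are parallel to $f$. Let $q$ be the number of steps that lie strictly between $e$ and $f$ and are perpendicular to $f$. Set
$$\ell(e,f)=e^{-s/2}\,[u^p]\,(1+u)^qe^{-su}=e^{-s/2}L_p^{(q-p)}(s),$$
where $L_p^{(\alpha)}$ is the Laguerre polynomial. Define the $N\times N$ matrix
$$M_\gamma(h)_{e,f}=\begin{cases}\ell(e,f)&\text{if }f\in\mathsf H,\ e\leqslant f,\\ (-1)^{p+q}\,\ell(e,f)&\text{if }f\in\mathsf V,\ e\geqslant f,\\ 0&\text{otherwise.}\end{cases}\tag{1.1}$$

**Theorem A.** *For i.i.d. exponential weights of rate one and every path $\gamma$,*
$$\varrho(\gamma,h)=e^{-h_{N+1}}\,\det M_\gamma(h)\,\det M_{\gamma^{\mathsf T}}(h).$$

Theorem 3.1 treats general rates, Corollary 3.2 gives $\mathbb P(\Gamma=\gamma)$, and Corollary 3.4 treats semi-infinite geodesics.

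### 1.2 The geodesic in a half-quadrant

Now restrict paths to $\{1\leqslant j\leqslant i\leqslant n\}$. Take rates $a_i+a_j$ for $j<i$ and $a_i+c$ on the diagonal. This is the standard solvable half-space model; see [3, 4].

**Theorem B** (Theorem 4.1). *The joint density of the half-space geodesic from $(1,1)$ to $(n,n)$ and its weights is the product of an elementary factor, an explicit determinant and an explicit Pfaffian.*

### 1.3 Passage times along a fixed path

**Theorem C** (Theorem 5.1). *Fix an up-right path $\gamma$ in the rectangle. Replace the weights on $\gamma$ by independent variables with arbitrary $C^1$ densities on $[0,\infty)$. The joint density of $G(\gamma_1),\dots,G(\gamma_{N+1})$ is the density of the first weight times a product of two explicit $N\times N$ determinants.*

For TASEP with a slow bond [11, 5], the argument expresses the joint law of all crossing times of the bond as an integral of a squared determinant (Corollary 5.2).

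### 1.4 Longest increasing subsequences

Let $\Pi$ be a Poisson process of intensity one in $[0,s]\times[0,t]$. A *chain* is a sequence of points increasing in both coordinates. There may be several longest chains in $\Pi$. We call *lowest* the one with the largest sum of first coordinates. Put
$$J_k(u,v)=[z^k]\,e^{uz+v/z},\qquad k\in\mathbb Z.$$

**Theorem D** (proved in Section 6). *For $L\geqslant1$, the probability density that the lowest longest chain is $(x_1,y_1),\dots,(x_L,y_L)$ equals*
$$e^{-st}\,\det\big[J_{j-i}(s-x_{j+1},\,y_j)\big]_{i,j=1}^{L-1}\ \det\big[J_{j-i}(t-y_j,\,x_j)\big]_{i,j=1}^{L}.$$

Gessel's Toeplitz determinant [10], built from the same functions, gives the law of the length $L$. Theorem D gives the law of the subsequence itself.

### 1.5 Outline of the paper

- **Section 2.** We compute the probability that one side of a path contains no better excursion.
- **Section 3.** We deduce the laws of finite and semi-infinite geodesics.
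- **Section 4.** We construct the Pfaffian martingale for the half-quadrant.
- **Section 5.** We treat fixed paths and the slow bond.
- **Section 6.** We treat the Poisson model.

## 2. One side of a path

In this section we reduce the density $\varrho$ to a one-sided probability, and then compute that probability.

### 2.1 Excursions

**Definition 2.1.** An *excursion below* $\gamma$ is an up-right path from $\gamma_e$ to $\gamma_{f+1}$, with $e<f$, whose intermediate vertices lie strictly below $\gamma$. Necessarily $e\in\mathsf V$ and $f\in\mathsf H$. Its *weight* is the sum of the weights of the intermediate vertices. For $h_1\leqslant\dots\leqslant h_N$, let $F^-_\gamma(h)$ be the probability that every such excursion has weight at most $h_f-h_e$. Define $F^+_\gamma(h)$ in the same way using excursions above $\gamma$.

**Lemma 2.2.** *With $h_0=0$,*
$$\varrho(\gamma,h)=F^-_\gamma(h)\,F^+_\gamma(h)\prod_{e=1}^{N+1}r(\gamma_e)\,e^{-r(\gamma_e)(h_e-h_{e-1})}.\tag{2.1}$$

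*Proof.* The last product is the density of the partial sums of the weights along $\gamma$. Condition on these sums. An excursion from $\gamma_e$ to $\gamma_{f+1}$ bypasses $\gamma_{e+1},\dots,\gamma_f$, whose total weight is $h_f-h_e$.

Up-right lattice paths cannot cross without sharing a vertex. Hence every other path arises from $\gamma$ by replacing disjoint segments with excursions, and $\gamma$ is optimal if and only if no single excursion improves it (compare [2]). The conditions on the two sides involve disjoint sets of weights. ∎

### 2.2 Growth with release times and deadlines

For $1\leqslant j\leqslant n-1$, let $e\in\mathsf V$ be the step that leaves row $j$. Write $\gamma_e=(c_j,j)$ and $u_j=h_e$. The cells below $\gamma$ are the $(i,j)$ with $j\leqslant n-1$ and $i>c_j$. Define
$$T(c_j,j)=u_j,\qquad T(i,j)=\max\{T(i-1,j),T(i,j-1)\}+w_{ij}\quad(i>c_j),\tag{2.2}$$
with $T(i,0)=-\infty$. If $f\in\mathsf H$ ends at $(i,y)$, we say that its *deadline is met* when $T(i,y-1)\leqslant h_f$. Unfolding (2.2) shows that $F^-_\gamma(h)$ is the probability that all deadlines are met.

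For $t\geqslant u_j$ put $\lambda_j(t)=\max\{i:T(i,j)\leqslant t\}$, and set $\lambda_0=m$. By the memoryless property these variables form a Markov jump process. Row $j$ is *released* at time $u_j$ in position $c_j$. Afterwards it jumps from $\lambda$ to $\lambda+1$ at rate $a_{\lambda+1}+b_j$, provided $\lambda<\lambda_{j-1}$.

As long as no deadline has been missed, we have $\lambda_{j-1}\geqslant c_j$ when row $j$ is released. The released rows therefore satisfy $\lambda_0\geqslant\lambda_1\geqslant\lambda_2\geqslant\cdots$.

### 2.3 A determinantal martingale

Attach to each step the number
$$z_e=\begin{cases}a_i&\text{if }e\in\mathsf H\text{ enters column }i,\\ -b_j&\text{if }e\in\mathsf V\text{ leaves row }j,\end{cases}$$
and the polynomial
$$P_e(z)=\prod_{f\in\mathsf H,\ f<e}(z-z_f)\prod_{f\in\mathsf V,\ f>e}(z-z_f).$$
We call the parameters *generic* if the $a_i$ are distinct and the $b_j$ are distinct. Since $a_i+b_j>0$, the $z_e$ are then distinct.

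**Theorem 2.3.** *For generic parameters and $h_1\leqslant\dots\leqslant h_N$,*
$$F^-_\gamma(h)=\det\left[e^{(z_f-z_e)h_e}\,\frac{P_e(z_f)}{P_e(z_e)}\right]_{e,f=1}^N.\tag{2.3}$$

*Proof.* Both sides are continuous in $h$, so we may assume that the $h_e$ are distinct. We identify a function of $z$ with the row vector of its values at $z_1,\dots,z_N$. Define
$$R_{j,\lambda,t}(z)=e^{(z+b_j)t}\prod_{i=2}^{\lambda}\frac{a_i-z}{a_i+b_j}\ \prod_{l=j+1}^{n-1}\frac{z+b_l}{b_l-b_j}.$$
If $e\in\mathsf V$ leaves row $j$, then the $e$th row of the matrix in (2.3) is $R_{j,c_j,u_j}$. For $t\geqslant u_j$, replace it by $R_{j,\lambda_j(t),t}$. Leave all other matrix rows unchanged, and call the resulting determinant $X_t$. Thus $X_{h_1}$ is the right-hand side of (2.3). Let $\tau$ be the time of the first missed deadline, with $\tau=\infty$ if there is none.

**Step 1: $X_{t\wedge\tau}$ is a martingale.** The process is bounded on $[h_1,h_N]$ and does not jump at release times. By multilinearity, its drift is a sum of one determinant for each released row. We have
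$$\partial_tR_{j,\lambda,t}=(z+b_j)R_{j,\lambda,t},\qquad (a_{\lambda+1}+b_j)\big(R_{j,\lambda+1,t}-R_{j,\lambda,t}\big)=-(z+b_j)R_{j,\lambda,t}.$$
If row $j$ is free to jump, these two contributions cancel.

If it is blocked, then $\lambda_j=\lambda_{j-1}=\lambda$ and only the first contribution is present. For $j\geqslant2$, the function $(z+b_j)R_{j,\lambda,t}$ is a scalar multiple of $R_{j-1,\lambda,t}$, which is another row of the matrix. For $j=1$ we have $\lambda=m$, and $(z+b_1)R_{1,m,t}$ vanishes at every $z_f$. In both cases the contribution is zero.

**Step 2: $X_\tau=0$ if $\tau<\infty$.** Suppose that $\tau=h_f$ and that $f$ ends at $(i,y)$. Then $y\geqslant2$ and $\lambda_{y-1}(\tau)<i$. Either $c_{y-1}=i-1$, or the preceding step is horizontal and its deadline was met. So $\lambda_{y-1}(\tau)=i-1$. Now $R_{y-1,i-1,\tau}$ is proportional to $e^{zh_f}P_f(z)$, so two rows of the matrix are proportional.

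**Step 3: $X_{h_N}=1$ if $\tau=\infty$.** The deadline for column $m$ has been met, so $\lambda_j(h_N)=m$ for every $j$. The function $R_{j,m,t}$ vanishes at $a_2,\dots,a_m$ and at $-b_l$ for $l>j$, and it equals $1$ at $-b_j$. The matrix row of the step entering column $i$ vanishes at $a_2,\dots,a_{i-1}$ and equals $1$ at $a_i$. With respect to the decomposition $\mathsf H\sqcup\mathsf V$, the matrix is therefore block triangular with unitriangular diagonal blocks.

Optional stopping now gives $X_{h_1}=\mathbb E[X_{h_N\wedge\tau}]=\mathbb P(\tau=\infty)$. ∎

### 2.4 Coinciding parameters

**Proposition 2.4.** *For arbitrary parameters, $F^-_\gamma(h)=\det[M(e,f)]_{e,f=1}^N$, where*
$$M(e,f)=\oint\frac{dz}{2\pi\mathbf i}\,e^{z(h_e-h_f)}\,\frac{\prod_{g\in\mathsf V,\ e<g<f}(z-z_g)}{\prod_{g\in\mathsf H,\ e\leqslant g\leqslant f}(z-z_g)}\qquad(f\in\mathsf H,\ e\leqslant f),$$
$$M(e,f)=\oint\frac{dz}{2\pi\mathbf i}\,e^{z(h_e-h_f)}\,\frac{\prod_{g\in\mathsf H,\ f<g<e}(z-z_g)}{\prod_{g\in\mathsf V,\ f\leqslant g\leqslant e}(z-z_g)}\qquad(f\in\mathsf V,\ e\geqslant f),$$
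*and all other entries vanish. The contours are positively oriented and enclose all poles. When $a_i=b_j=1/2$, this is the matrix (1.1).*

*Proof.* Both sides are continuous in the parameters, so we may take them generic. Let $\Phi_e(z)=e^{zh_e}P_e(z)$. If $g$ and $f$ are parallel, put
$$S(g,f)=\operatorname*{Res}_{z=z_g}\frac1{(z-z_f)\Phi_f(z)},$$
and otherwise put $S(g,f)=0$. The matrix $S$ consists of two triangular blocks, with diagonal entries $1/\Phi_f(z_f)$. By (2.3),
$$F^-_\gamma(h)=\det\Big[\sum_g\Phi_e(z_g)S(g,f)\Big]_{e,f=1}^N.$$
The $(e,f)$ entry is the sum of the residues of $\Phi_e(z)/((z-z_f)\Phi_f(z))$ at the points $z_g$ with $g$ parallel to $f$. Cancelling common factors gives $M(e,f)$.

For the last assertion, substitute $z=\frac12+u$ in the first integral and $z=-\frac12-u$ in the second. ∎

**Remark 2.5.** These one-sided determinants have several earlier relatives, none of which is used above. For $n=2$ the problem is a boundary crossing probability of the kind computed by Steck [24]. For integer weights, inequalities like those in Definition 2.1 describe bases of Demazure modules [8], and certain Demazure characters have determinantal formulas [20]. Nonintersecting lattice paths counted by their turns also lead to determinants of this type [14].

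## 3. The law of the geodesic

We now multiply the contributions of the two sides.

### 3.1 The joint density

Transposition exchanges the two sides of $\gamma$, the sets $\mathsf H$ and $\mathsf V$, and the parameters $a$ and $b$. Hence Theorem A follows from Lemma 2.2 and Proposition 2.4.

For general rates, let $z'_e$ and $Q_e$ be the transposed versions of $z_e$ and $P_e$:
$$z'_e=\begin{cases}b_j&\text{if }e\in\mathsf V\text{ enters row }j,\\ -a_i&\text{if }e\in\mathsf H\text{ leaves column }i,\end{cases}\qquad Q_e(z)=\prod_{f\in\mathsf V,\ f<e}(z-z'_f)\prod_{f\in\mathsf H,\ f>e}(z-z'_f).$$
With $\Delta(x)=\prod_{k<l}(x_l-x_k)$, define
$$C=\frac{(-1)^{(m-1)(n-1)}\,(a_1+b_1)^2(a_m+b_n)^2\ \prod_{1<i<m,\ 1<j<n}(a_i+b_j)^{-2}}{\Delta(a_1,\dots,a_{m-1})\,\Delta(a_2,\dots,a_m)\,\Delta(b_1,\dots,b_{n-1})\,\Delta(b_2,\dots,b_n)}.$$
This constant depends on neither $\gamma$ nor $h$.

**Theorem 3.1.** *For generic parameters,*
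$$\varrho(\gamma,h)=\frac{C\,e^{-(a_m+b_n)h_{N+1}}}{\prod_{v\in\gamma}r(v)}\ \det\big[e^{z_fh_e}P_e(z_f)\big]_{e,f=1}^N\ \det\big[e^{z'_fh_e}Q_e(z'_f)\big]_{e,f=1}^N.\tag{3.1}$$

*Proof.* Insert (2.3) and its transposed version into (2.1). For each step,
$$z_e+z'_e=r(\gamma_{e+1})-r(\gamma_e).\tag{3.2}$$
Thus all the exponential factors outside the determinants cancel, except for $e^{-(a_m+b_n)h_{N+1}}$.

In $\prod_eP_e(z_e)$, pairs of parallel steps contribute $\Delta(a_2,\dots,a_m)\Delta(b_1,\dots,b_{n-1})$. Each pair consisting of a horizontal step and a later vertical step contributes $-(a_i+b_j)^2$. Here $(i,j)$ runs over the cells on or above $\gamma$ with $i\geqslant2$ and $j\leqslant n-1$.

Likewise, $\prod_eQ_e(z'_e)$ gives the other two Vandermonde products, and a factor $-(a_i+b_j)^2$ for each cell on or below $\gamma$ with $i\leqslant m-1$ and $j\geqslant2$.

There are $(m-1)(n-1)$ such factors in total. One occurs for each interior cell of the rectangle, and one more occurs for each vertex of $\gamma$ other than its endpoints. This gives (3.1). ∎

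### 3.2 Path probabilities

**Corollary 3.2.** *For generic parameters and every path $\gamma$,*
$$\mathbb P(\Gamma=\gamma)=\frac{C}{\prod_{v\in\gamma}r(v)}\sum_{\sigma,\sigma'\in S_N}\operatorname{sgn}(\sigma\sigma')\ \frac{\prod_{e=1}^NP_e(z_{\sigma(e)})\,Q_e(z'_{\sigma'(e)})}{\prod_{e=0}^N\Big(a_1+b_1+\sum_{f\leqslant e}\big(z_{\sigma(f)}+z'_{\sigma'(f)}\big)\Big)}.$$
*Terms with zero numerator are omitted, and the remaining terms have positive denominators. For other parameters one takes the limit.*

*Proof.* Denote the factors in the denominator by $d_0,\dots,d_N$. After expanding the determinants in (3.1), the exponential factor in the $(\sigma,\sigma')$ term is $\exp\big(-\sum_{e=0}^Nd_e(h_{e+1}-h_e)\big)$. We can integrate term by term once we know that $d_e>0$.

If the numerator is nonzero, then $\sigma(\{1,\dots,e\})$ contains every horizontal $f\leqslant e$ and no vertical $f>e$. It therefore arises from $\{1,\dots,e\}$ by exchanging some vertical steps for horizontal ones. Each exchange raises the sum of the $z_f$ by some $a_i+b_j>0$. The transposed statement holds for $\sigma'$. By (3.2), $d_e\geqslant r(\gamma_{e+1})>0$. ∎

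**Example 3.3.** Take $m=n=3$ and i.i.d. weights. Let $x,y,z$ be the three middle weights on the path, and let $S=x+y+z$. Writing paths as words in their steps, (1.1) gives
$$\begin{aligned}\det M_{\mathsf{VVHH}}&=1-e^{-y}-ye^{-x-y}-ye^{-y-z}-(1-x-y)(1-y-z)e^{-S}+(1-x)(1-z)e^{-S-y},\\ \det M_{\mathsf{VHHV}}&=1-e^{-x}-xe^{-x-y},\\ \det M_{\mathsf{VHVH}}&=(1-e^{-x})(1-e^{-z})-xze^{-S}.\end{aligned}$$
The determinants for the transposed paths are $1$, $1-e^{-z}-ze^{-y-z}$ and $1-e^{-y}$. Integrating the three products against $e^{-S}$ gives $23/96$, $14/96$ and $11/96$. These sum to $1/2$, as symmetry requires.

### 3.3 Semi-infinite geodesics

Take i.i.d. exponential weights of rate one on $\mathbb Z^2$, and fix $\rho\in(0,1)$. We use the following known facts [9, 23].

Let $v_k\to\infty$ in direction $((1-\rho)^2,\rho^2)$, and let $G(x,v)$ denote the passage time from $x$ to $v$. Almost surely the limits $B(x,y)=\lim_k[G(x,v_k)-G(y,v_k)]$ exist, and
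$$w_x=\min\{B(x,x+\mathbf e_1),B(x,x+\mathbf e_2)\}.$$
The semi-infinite geodesic in this direction always follows the smaller of these two increments. The increments along any down-right path are independent and exponential, with rate $1-\rho$ on horizontal edges and rate $\rho$ on vertical edges.

**Corollary 3.4.** *Let $\gamma$ be a path from $(1,1)$ to $(m,n)$, where now $m,n\geqslant1$. The density for the semi-infinite geodesic from $(1,1)$ to begin with $\gamma$, with partial sums of weights $h=(h_1,\dots,h_{N+1})$, is*
$$e^{-h_{N+1}}\int_0^\infty\Big(\rho e^{-\rho s}\,F^-_{\gamma\mathsf{HV}}F^+_{\gamma\mathsf{HV}}+(1-\rho)e^{-(1-\rho)s}\,F^-_{\gamma\mathsf{VH}}F^+_{\gamma\mathsf{VH}}\Big)\,ds.$$
*Here $\gamma\mathsf{HV}$ and $\gamma\mathsf{VH}$ are the two extensions of $\gamma$ to $(m+1,n+1)$. The factors $F^\pm$ are the determinants of Proposition 2.4 and its transpose, evaluated at $(h,h_{N+1}+s)$. The parameters are $a_{m+1}=\rho-\frac12$, $b_{n+1}=\frac12-\rho$, and $\frac12$ otherwise.*

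*Proof.* Enlarge the rectangle by one column and one row. Give $x=(m+1,j)$, $j\leqslant n$, the weight $B(x,x+\mathbf e_2)$. Give $x=(i,n+1)$, $i\leqslant m$, the weight $B(x,x+\mathbf e_1)$. Give the new corner $v$ weight zero.

The new weights are mutually independent. They are also independent of the weights in the original rectangle, because $B(x,x+\mathbf e_k)$ depends only on the weights in $x+\mathbb Z_{\geqslant0}^2$.

The function $B(\cdot,v)$ solves the backward last passage recursion in the enlarged rectangle. So the geodesic of that rectangle agrees with the semi-infinite geodesic until it leaves the original rectangle. Apply Lemma 2.2 to the two extensions and integrate out the additional weight $s$. The corner $v$ plays no role in the optimization or in either factor $F^\pm$. ∎

## 4. The geodesic in a half-quadrant

Consider the model of Section 1.2, with $a_i>0$ and $a_i+c>0$. We assume that the $a_i$ are distinct and that $c\notin\{0,a_1,\dots,a_n\}$. The density is continuous in the parameters, so the other cases are limits of this one.

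### 4.1 The Pfaffian

Fix a path $\gamma$ from $(1,1)$ to $(n,n)$ in the half-quadrant, and let $I=\{i:(i,i)\notin\gamma\}$. Each $i\in I$ determines two steps of $\gamma$:

- the *release step* $e(i)$, which leaves column $i$ from a vertex $(i,p_i)$ with $p_i<i$;
- the *deadline step* $f(i)$, which enters row $i$ at a vertex $(q_i+1,i)$ with $q_i\geqslant i$.

Put $u_i=h_{e(i)}$, $v_i=h_{f(i)}$ and $\omega_i=2a_i/(c^2-a_i^2)$. For $\lambda<i$, define
$$R_{i,\lambda,t}(z)=\frac{e^{(z+a_i)t}}{z+a_i}\prod_{l\leqslant\lambda}\frac{a_l-z}{a_l+a_i}\prod_{l<i}\frac{a_l-a_i}{a_l+z},\qquad D_i(z)=\frac{e^{(z-a_i)v_i}}{\omega_i}\prod_{l<i}\frac{a_l-z}{a_l-a_i}\prod_{l\leqslant q_i}\frac{a_l+a_i}{a_l+z}.$$
For functions whose only singularities are simple poles at the points $-a_l$, set
$$\langle\phi,\psi\rangle=\phi(c)\psi(-c)+\sum_{l=1}^n\omega_l\,\psi(a_l)\operatorname*{Res}_{z=-a_l}\phi(z).\tag{4.1}$$
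Label step $e(i)$ by $R_{i,p_i,u_i}$ and step $f(i)$ by $D_i$. Let $K_\gamma(h)$ be the antisymmetric matrix whose $(e,f)$ entry, for labelled steps $e<f$, is $\langle\text{label of }e,\ \text{label of }f\rangle$. To fix the sign of its Pfaffian, we list the indices in the order $e(i_1),f(i_1),e(i_2),f(i_2),\dots$, where $I=\{i_1<i_2<\cdots\}$.

**Theorem 4.1.** *The joint density of the half-space geodesic and its partial sums of weights is*
$$F^-_\gamma(h)\ \operatorname{Pf}K_\gamma(h)\ \prod_{e=1}^{2n-1}r(\gamma_e)\,e^{-r(\gamma_e)(h_e-h_{e-1})},$$
*where $r$ denotes the half-space rates and $F^-_\gamma$ is the determinant (2.3) with $m=n$ and $b_j=a_j$.*

### 4.2 Proof of Theorem 4.1

The proof of Lemma 2.2 applies unchanged, and the region below $\gamma$ is the same as in the square. It remains to show that $\operatorname{Pf}K_\gamma(h)$ is the probability that no excursion between $\gamma$ and the diagonal improves $\gamma$.

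Each function $R_{i,\lambda,t}$ or $D_i$ is a scalar multiple of some
$$\phi_{p,q,t}(z)=e^{zt}\,\frac{\prod_{l\leqslant p}(a_l-z)}{\prod_{l\leqslant q}(a_l+z)},\qquad p<q.$$

**Lemma 4.2.** *For $p<q$ we have $\langle\phi_{p,q,t},\phi_{p,q,t}\rangle=0$.*

*Proof.* The pairing is the sum of the residues, at $c,-a_1,\dots,-a_n$, of
$$\frac{2z}{(z^2-c^2)\prod_{p<l\leqslant q}(a_l^2-z^2)}.$$
This function is odd, so its residues at opposite points are equal. It is $O(z^{-3})$ at infinity, so the sum of all its residues is zero. ∎

We will use that a Pfaffian is linear in each row, with the corresponding column changed simultaneously. It vanishes if one row agrees, away from its diagonal entry, with a linear combination of the other rows. Together with Lemma 4.2 this gives:

$(\ast)$ *The Pfaffian vanishes if two labelled steps, with no labelled step between them, carry multiples of the same $\phi_{p,q,t}$.*

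**Step 1: The growth process.** Apply the transposed construction of Section 2.2 to the cells between $\gamma$ and the diagonal. Column $i\in I$ is released at time $u_i$ with height $\lambda_i=p_i$. It then evolves as follows.

- If $\lambda_i<i-1$, it grows at rate $a_i+a_{\lambda_i+1}$, provided $\lambda_i<\lambda_{i-1}$.
- If $\lambda_i=i-1$, it grows at rate $a_i+c$.
- If $\lambda_i=i$, it is *finished*.

No excursion improves $\gamma$ exactly when all the deadlines $\lambda_{q_j}(v_j)\geqslant j$, $j\in I$, are met. Let $\tau$ be the time of the first missed deadline.

Suppose that $t<\tau$ and $h_{e-1}\leqslant t<h_e$, and write $\gamma_e=(x,y)$. We call the columns $y<i<x$ *active*. They are exactly the $i\in I$ with $u_i\leqslant t<v_i$. Every active column has $\lambda_i\geqslant y$, and consecutive active columns satisfy $\lambda_{i-1}\geqslant\min\{i-1,\lambda_i\}$. In particular, if $\lambda_i\geqslant i-1$, then all earlier active columns are finished.

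**Step 2: The observable.** At time $t$, delete the indices $e(i),f(i)$ with $i\leqslant y$. For an unfinished active column, relabel $e(i)$ by $R_{i,\lambda_i(t),t}$. For a finished active column, relabel $e(i)$ by a symbol $\delta_i$, with the rules
$$\langle\delta_i,\psi\rangle=\omega_i\psi(a_i),\qquad\langle\delta_l,\delta_i\rangle=0.$$
The symbols precede all function labels along $\gamma$, so no other rule is needed. Let $X_t$ be the resulting Pfaffian. Initially it equals $\operatorname{Pf}K_\gamma(h)$. Note that every function label still present vanishes at $a_1,\dots,a_y$.

**Step 3: The drift is zero.** Consider an unfinished active column $i$ of height $\lambda$, and write $R=R_{i,\lambda,t}$.

First suppose that $\lambda<i-1$. If the column is free to grow, its jump term cancels $\partial_tR=(z+a_i)R$, as in Theorem 2.3. If it is blocked, then $(z+a_i)R$ is a multiple of $R_{i-1,\lambda,t}$. This is the preceding label, so $(\ast)$ applies.

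Now suppose that $\lambda=i-1$. The contribution to the drift is the Pfaffian in which $R$ is replaced by
$$(z+a_i)R+(a_i+c)(\delta_i-R)=(z-c)R+(a_i+c)\delta_i.\tag{4.2}$$
Let $\kappa_l$ be the residue of $(z-c)R$ at $-a_l$. In particular $\kappa_i=-(a_i+c)$. The factor $z-c$ removes the first term in (4.1), so for every later label $\psi$,
$$\langle(z-c)R,\psi\rangle=\sum_{y<l\leqslant i}\kappa_l\langle\delta_l,\psi\rangle.$$
Hence (4.2) pairs with later labels in the same way as $\sum_{y<l<i}\kappa_l\delta_l$.

The earlier labels are exactly the $\delta_l$ with $y<l<i$. They pair to zero with one another. They also pair to zero with (4.2), since $R(a_l)=0$. The row of (4.2) is therefore a linear combination of the earlier rows, and the contribution vanishes.

**Step 4: Deadlines.** Consider the time $v_j$, and suppose that all earlier deadlines were met.

If this deadline is missed, the last active column $q_j$ has height $j-1$. Its label and the next label $D_j$ are both multiples of $\phi_{j-1,q_j,v_j}$. By $(\ast)$ the Pfaffian is zero, and we stop $X_t$ at this value.

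If the deadline is met, all active columns have height at least $j$, and column $j$ is finished. Every function label except $D_j$ then vanishes at $a_j$. The only nonzero entry in the row of $\delta_j$ is $\langle\delta_j,D_j\rangle=1$. So deleting $e(j)$ and $f(j)$ does not change the Pfaffian.

We have obtained a bounded martingale. It ends at $0$ if a deadline is missed, and otherwise at the empty Pfaffian, which equals $1$. Its initial value $\operatorname{Pf}K_\gamma(h)$ is therefore the required probability. ∎

**Remark 4.3.** For a single diagonal cell, $I=\{i\}$, formula (4.1) gives $1-e^{-(a_i+c)(v_i-u_i)}$, as it should. Pfaffian formulas for the fixed-time transition probabilities of half-line TASEP were found in [25, 6].

## 5. Passage times along a fixed path

Each row in (2.3) depends on only one of the times $h_e$. Averaging over these times separately thus preserves the determinant, and we use this to remove the requirement that $\gamma$ be optimal.

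### 5.1 A general up-right path

Return to the rectangle, with generic parameters. Replace the weight at $\gamma_e$ by an independent variable with a $C^1$ density $\pi_e$ on $[0,\infty)$, extended by zero to negative arguments. For $0<g_1<\dots<g_{N+1}$, define signed measures on $[g_e,g_{e+1}]$ by
$$\mu_e(dv)=\pi_{e+1}(0)\,\delta_{g_{e+1}}(dv)+\pi'_{e+1}(g_{e+1}-v)\,dv,\tag{5.1}$$
where $\delta_g$ now denotes a Dirac mass. Set $(\nu_e^-,\nu_e^+)=(\mu_e,\delta_{g_e})$ for $e\in\mathsf H$, and $(\nu_e^-,\nu_e^+)=(\delta_{g_e},\mu_e)$ for $e\in\mathsf V$.

**Theorem 5.1.** *The density of $(G(\gamma_1),\dots,G(\gamma_{N+1}))$ at $g$ is*
$$\pi_1(g_1)\,\det\left[\frac{P_e(z_f)}{P_e(z_e)}\int e^{(z_f-z_e)v}\,\nu^-_e(dv)\right]_{e,f=1}^N\det\left[\frac{Q_e(z'_f)}{Q_e(z'_e)}\int e^{(z'_f-z'_e)v}\,\nu^+_e(dv)\right]_{e,f=1}^N.$$

*Proof.* Run the recursion (2.2) below $\gamma$, and its transpose above $\gamma$, with release times taken from $g$. Let $S_e$ be the resulting value at the predecessor of $\gamma_{e+1}$ that is not on $\gamma$. Put $S_e=-\infty$ if that predecessor lies outside the rectangle. The variable $S_e$ depends only on $g_1,\dots,g_{e-1}$ and on the weights on one side of $\gamma$. This is the lower side if $e\in\mathsf H$ and the upper side if $e\in\mathsf V$.

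Conditionally on all weights off $\gamma$, the last passage recursion shows that the required density is
$$\pi_1(g_1)\prod_{e=1}^N\pi_{e+1}\big(g_{e+1}-\max\{g_e,S_e\}\big)=\pi_1(g_1)\prod_{e=1}^N\int\mathbf 1\{S_e\leqslant v\}\,\mu_e(dv).$$
Take the expectation. By independence of the two sides, it equals
$$\pi_1(g_1)\int F^-_\gamma(v)\prod_e\nu^-_e(dv_e)\ \int F^+_\gamma(v)\prod_e\nu^+_e(dv_e).$$
In both integrals $v_e\in[g_e,g_{e+1}]$, so $v_1\leqslant\dots\leqslant v_N$. Theorem 2.3 applies, and we integrate row by row. ∎

### 5.2 The slow bond

Let the off-diagonal weights be exponential of rate one, and let the diagonal weights have a common $C^1$ density $\pi$ on $[0,\infty)$. When $\pi(w)=\theta e^{-\theta w}$, the variable $G(k,k)$ is the time of the $k$th jump across a bond of rate $\theta$ at the origin, in TASEP with step initial condition.

**Corollary 5.2.** *Let $\gamma_*=\mathsf{VHVH}\cdots\mathsf{VH}$ be the staircase from $(1,1)$ to $(n,n)$. The density of $(G(1,1),\dots,G(n,n))$ at $0<g_1<\dots<g_n$ is*
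$$\pi(g_1)\int\Big(\det M_{\gamma_*}(g_1,v_1,g_2,v_2,\dots,g_{n-1},v_{n-1})\Big)^2\ \prod_{k=1}^{n-1}\mu_k(dv_k),$$
*where $\mu_k$ is given by (5.1) with $\pi_{k+1}=\pi$.*

*Proof.* The region below $\gamma_*$ is $\{i>j\}$. Run (2.2) there, releasing row $k$ at time $g_k$, and run the transposed recursion in $\{i<j\}$. Let $S_k$ be the larger of the values at $(k+1,k)$ and $(k,k+1)$. As in the previous proof, the conditional density given the off-diagonal weights is $\pi(g_1)\prod_k\int\mathbf 1\{S_k\leqslant v\}\,\mu_k(dv)$.

The two triangles are independent and identically distributed. Hence, for $g_k\leqslant v_k\leqslant g_{k+1}$,
$$\mathbb P(S_k\leqslant v_k\text{ for all }k)=F^-_{\gamma_*}(g_1,v_1,\dots,g_{n-1},v_{n-1})^2.$$
Now apply Proposition 2.4. ∎

## 6. Longest increasing subsequences

We prove Theorem D by the same two steps: separation of the sides, and a martingale for one side.

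### 6.1 Separating the two sides

Fix a chain $p_j=(x_j,y_j)$, $1\leqslant j\leqslant L$, in $(0,s)\times(0,t)$. For a point $q=(x,y)$, put
$$\alpha(q)=\#\{j:x_j<x\},\qquad\beta(q)=\#\{j:y_j<y\}.$$
The regions below and above the chain are $\{\alpha>\beta\}$ and $\{\alpha<\beta\}$. A competing chain can pass from one region to the other without using any $p_j$, so the separation needs an argument.

**Lemma 6.1.** *Almost surely, $(p_j)$ is the lowest longest chain of $\Pi\cup\{p_1,\dots,p_L\}$ if and only if the following hold:*

1. *$\Pi$ has no point in $\{\alpha=\beta\}$;*
2. *every chain $q_1,\dots,q_k$ of $\Pi$ in $\{\alpha>\beta\}$ has $k<\alpha(q_k)-\beta(q_1)$;*
3. *every chain $q_1,\dots,q_k$ of $\Pi$ in $\{\alpha<\beta\}$ has $k\leqslant\beta(q_k)-\alpha(q_1)$.*

*Proof.* The $j$th points of two longest chains are equal or incomparable, since otherwise the chains could be spliced into a longer one. Moreover, points to the southeast of $p_j$ have $\alpha>\beta$, and points to the northwest of $p_j$ have $\alpha<\beta$.

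Suppose that $(p_j)$ is the lowest longest chain. A point with $\alpha=\beta$ could be inserted into it, which proves (1). A chain in $\{\alpha>\beta\}$ can replace the $p_j$ with $\beta(q_1)<j\leqslant\alpha(q_k)$, so $k\leqslant\alpha(q_k)-\beta(q_1)$. Equality would produce a longest chain with a larger sum of first coordinates. This proves (2), and the transposed replacement proves (3).

Conversely, assume (1)–(3). Split any chain into individual points $p_j$ and maximal runs in one of the two regions. Assign to each piece an interval of integers:

- $\{j\}$ to the point $p_j$;
- $(\beta(q),\alpha(q')]$ to a lower run from $q$ to $q'$;
- $(\alpha(q),\beta(q')]$ to an upper run from $q$ to $q'$.

Both $\alpha$ and $\beta$ are nondecreasing along the chain, so each interval lies strictly to the right of the preceding one. All of them lie in $\{1,\dots,L\}$. By (2) and (3), the chain has at most $L$ points, and fewer if it has a lower run. Thus $(p_j)$ is longest, and the $j$th point of any other longest chain equals $p_j$ or lies to its northwest. ∎

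### 6.2 The one-sided probability

**Proposition 6.2.** *Let $A$ be the area of $\{\alpha>\beta\}$. The probability that every chain $q_1,\dots,q_k$ of $\Pi$ in this region has $k\leqslant\alpha(q_k)-\beta(q_1)$ is*
$$e^{-A}\det\big[J_{j-i}(s-x_j,y_j)\big]_{i,j=1}^L.$$

This is a Poisson counterpart of the determinant in [14]. We give a direct proof using Hammersley's process [1].

*Proof.* Define the *level* of a point $q$ of $\Pi$ in the region as the maximum of $\beta(q_1)+k$ over chains $q_1,\dots,q_k=q$ in the region. The event says that no level exceeds $L$, and that every point of level $i$ has first coordinate greater than $x_i$.

Put $y_0=0$. Reveal the points in order of increasing height $y$, and kill the process at the first violation. For $y_r\leqslant y<y_{r+1}$, the horizontal section of the region is $(x_{r+1},s)$. For $r<i\leqslant L$, let $X_i$ be the smallest first coordinate of a revealed point of level at least $i$, with $X_i=s$ if there is none. Put $X_r=x_{r+1}$.

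A new point with first coordinate $x\in(X_{i-1},X_i)$ has level $i$. It moves $X_i$ to $x$, and it kills the process if $x<x_i$. A new point with $x>X_L$ also kills the process. Before killing, $X_i>x_i$ for all $r<i\leqslant L$. Define
$$f_{ij}(x,y)=\mathbf 1\{x>x_j\}\,J_{j-i}(x-x_j,\,y_j-y),\qquad Y_y=\det\big[f_{ij}(X_i,y)\big]_{r<i,j\leqslant L},$$
and set $Y_y=0$ after killing. Since $\partial_uJ_k=J_{k-1}$ and $\partial_vJ_k=J_{k+1}$, we have
$$\partial_yf_{ij}(X_i,y)+\int_{X_{i-1}}^{X_i}f_{ij}(x,y)\,dx=-f_{i-1,j}(X_{i-1},y).\tag{6.1}$$
The indicator creates no boundary term here. Indeed, for $j\geqslant i$ we have $J_{j-i+1}(0,v)=0$, and for $r<j<i$ we have $X_{i-1}>x_j$.

Up to sign, the right-hand side of (6.1) is the preceding row of the matrix, or zero if $i=r+1$. It therefore contributes nothing to the drift.

If $X_i$ is moved below $x_i$, the determinant itself vanishes, because rows $r+1,\dots,i$ are then supported on only $i-r-1$ columns. So (6.1) accounts correctly for these killing moves. The drift of $Y_y$ consequently consists only of the loss term $-(s-x_{r+1})Y_y$, which comes from the total rate of new points.

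At height $y_{r+1}$ the first column of the matrix is $(1,0,\dots,0)^{\mathsf T}$. Hence $Y_y$ does not change when $r$ increases.

It follows that $e^{A(y)}Y_y$ is a bounded martingale, where $A(y)$ is the area revealed up to height $y$. It starts at the stated determinant and ends at $e^A$ times the indicator of survival. ∎

### 6.3 Proof of Theorem D

By the multivariate Mecke formula [7], the required density is the probability of conditions (1)–(3) in Lemma 6.1. These conditions concern disjoint regions.

Condition (3) is the event of Proposition 6.2 with the coordinates exchanged.

Condition (2) says that $\{\alpha=\beta+1\}$ contains no point of $\Pi$, and that chains in $\{\alpha\geqslant\beta+2\}$ satisfy $k\leqslant\alpha(q_k)-1-\beta(q_1)$. The latter is the event of Proposition 6.2 for the chain $(x_{j+1},y_j)$, $1\leqslant j\leqslant L-1$.

The four regions $\{\alpha<\beta\}$, $\{\alpha=\beta\}$, $\{\alpha=\beta+1\}$ and $\{\alpha\geqslant\beta+2\}$ have total area $st$. Multiplying their four probabilities gives the formula. ∎
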